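\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{{\mathbb R}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a parabolic Liouville theorem]
{A short proof of the Liouville theorem\\
for parabolic gradient systems\\
without scale invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quittner and Souplet showed that a subcritical parabolic gradient system has
no nontrivial bounded nonnegative entire solution if two associated elliptic
systems have none. We give a short proof, for the whole space and the
half-space, which also removes their condition of Ambrosetti--Rabinowitz type.
We bound the energy density pointwise by a truncated Riesz potential of
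$|U_t|^2$. Fubini's theorem and one weighted energy inequality then give
$U_t\equiv0$.
\end{abstract}

\maketitle

\section{Introduction}

We study bounded solutions, defined for all $t\in\R$, of the gradient system
\begin{equation}\label{eq}
U_t-\Delta U=f(U),\qquad f=\nabla F,
\end{equation}
where $U=(u_1,\dots,u_N)$ has nonnegative components and $x$ ranges over
$\R^n$ or a half-space. The question is whether the absence of nontrivial
steady states forces such a solution to vanish.

The model case is $N=1$, $f(u)=u^p$ with $1<p<p_S$, where $p_S:=(n+2)/(n-2)$
if $n\ge3$ and $p_S:=\infty$ if $n\le2$. Here the elliptic Liouville theorem
is due to Gidas and Spruck \cite{GS81}. Quittner deduced the parabolic one from
it in \cite{Q21}, and treated homogeneous gradient systems in \cite{Q22}.
Quittner and Souplet \cite[Theorems~2.1 and~2.2]{QS} then replaced homogeneity
by regular variation at the origin. Their proof improves an energy bound in
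similarity variables by a bootstrap. Each round involves pointwise estimates,
coverings, a decomposition into level sets and a selection of good times.

The simplest method known to us is that of Guo, Ouyang and Xie \cite{GOX}, who
treat $(\partial_t-\Delta)^su=u^p$ without similarity variables. They first
show, by compactness and the elliptic theorem, that a positive value of the
solution forces a definite amount of dissipation nearby. They then estimate
the measures of superlevel sets by a covering argument, integrate over the
levels, insert the result in a local energy inequality, and iterate. A similar
level set argument is used for the Lane--Emden system in
\cite[Section~3]{GPWY}. Both papers concern scale invariant problems.

We prove the two theorems of Quittner and Souplet by keeping the lower bound
for the dissipation and the energy inequality, and dispensing with the
covering, the level sets and the iteration. The new observation is that the
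lower bound, used at each point on the scale belonging to that point, is
already a potential estimate. In the model case it reads
\begin{equation}\label{model}
\bigl(|\nabla u|^2+u^{p+1}\bigr)(X)\le
C\int_{\|Z\|<\rho}\frac{|u_t(X+Z)|^2}{\|Z\|^n}\,dZ+C\rho^{-2(p+1)/(p-1)}
\end{equation}
for all $X=(x,t)$ and $\rho>0$, where $\|(x,t)\|:=|x|+|t|^{1/2}$. The kernel
has mass $C\rho^2$, while the energy inequality on the scale $R$ bounds the
dissipation by $CR^{-2}$ times the energy. So the integral term is absorbed if
$\rho$ is a small fixed multiple of $R$. The last term in \eqref{model} is
$o(\rho^{-n})$ exactly when $p<p_S$, and this gives $u_t\equiv0$.

The argument is hardly longer for general $f$, because no power bounds on $f$
are needed. Its only external ingredient is the regularity theory of the linear
heat equation.

\begin{remark}
(i) Lemma~\ref{lem-diss} below is a version, without scale invariance, of the
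lower bounds in \cite{GOX} and \cite[(3.13)]{GPWY}. The underlying compactness
argument is already present in \cite{Q21,QS}. Our choice of an almost maximal
counterexample is a variant of the doubling argument of \cite{PQS}. The
rescaling adapted to $f$ comes from \cite{S23,QS}, and the reflection in
Section~\ref{sec-half} from \cite[Section~6]{QS}.

(ii) Song and Wu \cite[Lemma~2.2]{SW} also absorb the dissipation by using the
same weight in two opposite estimates. Their elliptic estimate rests on a
Bochner computation for the scalar equation with $f(u)=u^p$, which is not
available under the qualitative assumptions made here. Exponentially weighted
energies are a standard tool for gradient systems on unbounded domains, see
\cite{Ri}, for example.
\end{remark}

\section{Liouville-type theorems}

Let $n,N\ge1$, $K:=[0,\infty)^N$ and $\R^n_+:=\{x\in\R^n:x_n>0\}$. For
$f\in C(K,\R^N)$ put
$$f^+(\lambda):=\max\{|f(V)|:V\in K,\ |V|=\lambda\}.$$
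Our structural assumptions are
\begin{gather}
f=\nabla F,\quad F\in C^{1+\alpha}_{loc}(K)\ \text{ with }\alpha>0,\quad
F(0)=0,\quad f^+>0\ \text{ on }(0,\infty),\label{A1}\\
f_\lambda(V):=\frac{f(\lambda V)}{f^+(\lambda)}\to f_0(V)
\quad\text{as }\lambda\to0+,\ \text{ locally uniformly in }K,\label{A2}\\
f_0\ \text{ is homogeneous of degree }p\in(1,p_S).\label{A3}
\end{gather}
Given $g\in C(K,\R^N)$ and $\Omega\in\{\R^n,\R^n_+\}$, a \emph{steady state of
$g$ in $\Omega$} is a bounded function $V\in C^1(\overline\Omega,K)$ which
satisfies $-\Delta V=g(V)$ in the sense of distributions and vanishes on
$\partial\Omega$.

\begin{theorem}\label{thm}
Assume \eqref{A1}--\eqref{A3}, and suppose that neither $f$ nor $f_0$ has a
nonzero steady state in $\R^n$. Then every bounded classical solution
$U:\R^n\times\R\to K$ of \eqref{eq} is identically zero.
\end{theorem}

\begin{theorem}\label{thm-half}
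Assume \eqref{A1}--\eqref{A3}, and suppose that neither $f$ nor $f_0$ has a
nonzero steady state in $\R^n$ or in $\R^n_+$. Then every bounded classical
solution $U:\overline{\R^n_+}\times\R\to K$ of \eqref{eq} with $U=0$ on
$\partial\R^n_+\times\R$ is identically zero.
\end{theorem}

\begin{remark}
(i) These are Theorems~2.1 and~2.2 of \cite{QS}, where $f_0$ is called
$\bar f_0$, with one hypothesis deleted. It is also required there that for
each $D>0$ some $\eta\in(0,p-1]$ satisfy
\begin{equation}\label{AR}
f(V)\cdot V\ge(2+\eta)F(V)\qquad(V\in K,\ |V|\le D).
\end{equation}

(ii) In \cite{QS} the elliptic hypotheses are worded in terms of classical
solutions. Steady states of $g$ are of class $C^2$ if $g$ is locally H\"older
continuous or $n=1$. So the wording makes no difference for $f$. Nor does it
for $f_0$ if $N=1$, if $f$ is homogeneous, or in any example of \cite{QS}.
In general, however, \eqref{A2} only makes $f_0$ continuous. The limit to which
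the hypothesis is applied in \cite[Section~5, Step~3]{QS} is then, like ours, a
steady state in the above sense that is not known to be $C^2$. We have
therefore stated the hypothesis in the form in which that proof uses it. We do
not claim that excluding only $C^2$ solutions suffices for a merely continuous
$f_0$.
\end{remark}

\section{Examples}

The following example, which plays no role in the proofs, shows that deleting
\eqref{AR} enlarges the class of admissible nonlinearities.

\begin{example}
Let $N=1$, $1<p<p_S$ and $f(u)=u^pg(u)$, where $g\in C^1([0,\infty))$ is
positive and nonincreasing. Then \eqref{A1}--\eqref{A3} hold with
$f_0(u)=u^p$. If $n\le2$, bounded superharmonic functions are constant, so $f$
and $f_0$ have no nonzero steady states in $\R^n$. If $n\ge3$, the same follows
from a theorem of Li and Zhang \cite{LZ03}: the equation $-\Delta u=\psi(u)$
has no positive classical solution in $\R^n$ if $\psi$ is continuous and
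positive on $(0,\infty)$ and $u^{-p_S}\psi(u)$ is strictly decreasing. Hence
Theorem~\ref{thm} applies.

For $f(u)=u^pe^{-u}$, condition \eqref{AR} fails when $D$ is large. For
$f(u)=u^p\log^a(2+u^2)$ we obtain the Liouville property for all $a\le0$,
whereas \cite[Example~4.2]{QS} imposes a lower bound on $a$ when $n\ge3$ and
$p\ge n/(n-2)$.
\end{example}

\section{Proof of Theorem~\ref{thm}}\label{sec-proof}

We write $X=(x,t)$, $\|X\|=|x|+|t|^{1/2}$ and $Q(X,\rho):=\{Y:\|Y-X\|<\rho\}$.
The function $\|\cdot\|$ satisfies the triangle inequality, and $Q(X,\rho)$ has
measure $c_n\rho^{n+2}$. Integrals without a domain are over $\R^n\times\R$.

We use two consequences of the interior $L^q$ and Schauder estimates
\cite[Chapter~IV]{LSU}. Bounds on $|W|$ and $|W_t-\Delta W|$ in $Q(X,2)$ give
bounds on H\"older norms of $W$ and $\nabla W$ in $Q(X,1)$. If a H\"older norm
of $W_t-\Delta W$ is bounded as well, then $W_t$ and $D^2W$ are continuous and
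bounded in $Q(X,1)$. The bounds do not depend on $X$.

Let $U$ be as in the theorem. By these estimates, $\nabla U$, $U_t$ and $D^2U$
are bounded. The constants $C,C_1$ below depend only on $n$, $f$ and $U$.

\medskip
\noindent{\bf Step 1: Scaling.}
For $\lambda>0$ define the continuous positive functions
$$r(\lambda):=\Bigl(\frac{\lambda}{f^+(\lambda)}\Bigr)^{1/2},\qquad
h(\lambda):=\lambda^2r(\lambda)^{n-2}.$$
They are the length and the amount of dissipation that correspond to the
amplitude $\lambda$. Indeed, given $X=(x,t)$, the function
\begin{equation}\label{V}
V(y,s):=\lambda^{-1}U\bigl(x+r(\lambda)y,\,t+r(\lambda)^2s\bigr)
\end{equation}
satisfies, for every $k>0$,
\begin{equation}\label{scal}
V_s-\Delta V=f_\lambda(V),\qquad
\int_{Q(0,k)}|V_s|^2=\frac1{h(\lambda)}\int_{Q(X,kr(\lambda))}|U_t|^2.
\end{equation}
The same change of variables relates the steady states of $f$ and $f_\lambda$.
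Thus our hypothesis gives:
\begin{equation}\label{ell}
\text{no $f_\lambda$ with $0\le\lambda\le1$ has a nonzero steady state in
$\R^n$.}
\end{equation}

By \eqref{A2}, the map $(\lambda,V)\mapsto f_\lambda(V)$ is continuous on
$[0,1]\times K$. In particular $\max_{|V|=1}|f_0(V)|=1$, and \eqref{A3} gives
$f^+(2\lambda)/f^+(\lambda)=\max_{|V|=2}|f_\lambda(V)|\to2^p$ as
$\lambda\to0$. Since $1<p<p_S$, it follows that
$$\frac{r(2\lambda)}{r(\lambda)}\to2^{-(p-1)/2}<1,\qquad
\frac{h(2\lambda)}{h(\lambda)}\to2^{2-(n-2)(p-1)/2}>1.$$
Fix $\theta\in(0,1)$ and $\lambda_0\in(0,1/2]$ such that
\begin{equation}\label{ratio}
r(2\lambda)\le\theta r(\lambda)\quad\text{and}\quad
h(\lambda)\le\theta h(2\lambda)\qquad\text{for }0<\lambda\le\lambda_0.
\end{equation}
As $h$ is bounded on $[\lambda_0,2\lambda_0]$, the second inequality shows that
$h(\lambda)\to0$ as $\lambda\to0$.

\medskip
\noindent{\bf Step 2: A lower bound for the dissipation.}

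\begin{lemma}\label{lem-diss}
There is $L\ge1$ such that every pair
$(X,\lambda)\in\R^{n+1}\times(0,1]$ with
\begin{equation}\label{size}
|U(X)|+r(\lambda)|\nabla U(X)|\ge\lambda
\end{equation}
satisfies
\begin{equation}\label{diss}
h(\lambda)\le L\int_{Q(X,Lr(\lambda))}|U_t|^2.
\end{equation}
\end{lemma}

\begin{proof}
Call a pair \emph{$k$-bad} if it satisfies \eqref{size} but violates
\eqref{diss} with $L=k$. Suppose that $k$-bad pairs exist for each
$k=1,2,\dots$. Choose one, $(X_k,\lambda_k)$, for which $\lambda_k$ exceeds
half the supremum of $\lambda$ over all $k$-bad pairs. Then no pair
$(Y,2\lambda_k)$ is $k$-bad. With $r_k:=r(\lambda_k)$ and
$M:=\max\{2,\|U\|_\infty/\lambda_0\}$, we claim that
\begin{equation}\label{loc}
|U|\le M\lambda_k\quad\text{in }Q(X_k,(1-\theta)kr_k).
\end{equation}
This is clear if $\lambda_k>\lambda_0$. Let $\lambda_k\le\lambda_0$, and
suppose that $|U(Y)|\ge2\lambda_k$ at a point $Y$ of this set. Then
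$(Y,2\lambda_k)$ satisfies \eqref{size}, and \eqref{ratio} gives
$$Q(Y,kr(2\lambda_k))\subset Q(X_k,kr_k),\qquad h(2\lambda_k)\ge h(\lambda_k).$$
So $(Y,2\lambda_k)$ is $k$-bad, which is impossible. This proves \eqref{loc}.

Let $V_k$ be the rescaling \eqref{V} associated with $(X_k,\lambda_k)$. It
solves $\partial_sV_k-\Delta V_k=f_{\lambda_k}(V_k)$. By \eqref{loc}, both
$V_k$ and $f_{\lambda_k}(V_k)$ are bounded in $Q(0,(1-\theta)k)$, uniformly in
$k$. Since the pair is $k$-bad, we also have, by \eqref{scal},
$$|V_k(0)|+|\nabla V_k(0)|\ge1,\qquad
\int_{Q(0,k)}|\partial_sV_k|^2<\frac1k.$$
By the interior estimates and the Arzel\`a--Ascoli theorem, along a subsequence
$\lambda_k\to\lambda_*\in[0,1]$ and $(V_k,\nabla V_k)\to(V,\nabla V)$ locally
uniformly in $\R^{n+1}$. The limit $V$ is bounded, takes values in $K$ and
satisfies $|V(0)|+|\nabla V(0)|\ge1$. Moreover $V_s=0$ and
$-\Delta V=f_{\lambda_*}(V)$ in the sense of distributions. This contradicts
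\eqref{ell}.
\end{proof}

\noindent{\bf Step 3: A pointwise estimate of the energy density.}
Set $E:=|\nabla U|^2+|F(U)|$ and
$$\omega(\rho):=\sup\{h(\lambda):0<\lambda\le1,\ Lr(\lambda)>\rho\}.$$
Since $h(0+)=0$ and $r$ is bounded on compact subsets of $(0,1]$, the function
$\omega$ is finite and $\omega(\rho)\to0$ as $\rho\to\infty$.

\begin{lemma}\label{lem-pot}
For all $X\in\R^{n+1}$ and $\rho>0$,
\begin{equation}\label{pot}
E(X)\le C\int_{\|Z\|<\rho}\frac{|U_t(X+Z)|^2}{\|Z\|^n}\,dZ
+C\,\frac{\omega(\rho)}{\rho^n}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $(U(X),\nabla U(X))\ne0$. Then \eqref{size} holds for small
$\lambda$, because $\lambda/r(\lambda)=(\lambda f^+(\lambda))^{1/2}\to0$. Let
$\lambda$ be the largest number in $(0,1]$ for which it holds, and put
$r:=r(\lambda)$. Either \eqref{size} is an equality or $\lambda=1$. As $U$ and
$\nabla U$ are bounded, in both cases $|U(X)|+r|\nabla U(X)|\le C\lambda$.
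The functions $f_\lambda$ are uniformly bounded on bounded sets, so
$$|F(U(X))|\le|U(X)|\,f^+(\lambda)\max_{|V|\le C}|f_\lambda(V)|
\le C\lambda f^+(\lambda)=C\lambda^2r^{-2}.$$
Therefore
$$E(X)\le C\lambda^2r^{-2}=Ch(\lambda)r^{-n}.$$
If $Lr>\rho$, then $h(\lambda)r^{-n}\le L^n\omega(\rho)\rho^{-n}$. If
$Lr\le\rho$, then Lemma~\ref{lem-diss} gives
\[
\frac{h(\lambda)}{r^{n}}\le\frac{L}{r^{n}}\int_{\|Z\|<Lr}|U_t(X+Z)|^2\,dZ
\le L^{n+1}\int_{\|Z\|<\rho}\frac{|U_t(X+Z)|^2}{\|Z\|^n}\,dZ.\qedhere
\]
\end{proof}

\noindent{\bf Step 4: The energy inequality and the conclusion.}
For $R>0$ set
$$\varphi(x,t):=\exp\Bigl(-\frac{|x|}R-\frac{|t|}{R^2}\Bigr),\qquad
I(R):=\int|U_t|^2\varphi<\infty.$$
Multiplying \eqref{eq} by $U_t\varphi$ and integrating by parts, we find
$$I(R)=\int\Bigl(\frac12|\nabla U|^2-F(U)\Bigr)\varphi_t
-\sum_{i=1}^n\int(U_{x_i}\cdot U_t)\,\varphi_{x_i}.$$
(In the term $\int(\Delta U\cdot U_t)\varphi$, first replace $U$ by a
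mollification and then use dominated convergence. No boundary terms arise,
since $\varphi$ is Lipschitz and decays exponentially.) We have
$|\varphi_t|\le R^{-2}\varphi$ and $|\nabla\varphi|\le R^{-1}\varphi$ a.e., so
the sum is at most $\frac12I(R)+\frac12R^{-2}\int|\nabla U|^2\varphi$ in
absolute value. Hence
\begin{equation}\label{energy}
I(R)\le\frac2{R^2}\int E\varphi.
\end{equation}

Let $\rho=\delta R$ with $0<\delta\le1$. Then $\varphi(X)\le3\varphi(X+Z)$ for
$\|Z\|<\rho$, and
$$\int_{\|Z\|<\rho}\|Z\|^{-n}\,dZ=c_n(n+2)\int_0^\rho\sigma\,d\sigma=C\rho^2,
\qquad\int\varphi=CR^{n+2}.$$
We insert \eqref{pot} in \eqref{energy} and integrate first in $X$. This yields
$$I(R)\le C_1\delta^2I(R)+C_1\delta^{-n}\omega(\delta R),$$
with $C_1$ independent of $\delta$ and $R$. Fix $\delta$ with
$C_1\delta^2\le1/2$. Then $I(R)\le2C_1\delta^{-n}\omega(\delta R)\to0$ as
$R\to\infty$. Since $I$ is nonnegative and nondecreasing, $U_t\equiv0$. Thus
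$U$ is a steady state of $f$, and so $U\equiv0$.
\qed

\section{Proof of Theorem~\ref{thm-half}}\label{sec-half}

We have $f(0)=0$, because $f(0)/f^+(\lambda)\to f_0(0)=0$ and $f^+$ is bounded
near zero. Extend $F$ evenly, and $f$ and all $f_\lambda$ oddly, to
$K\cup(-K)$. The extended $f$ is locally H\"older continuous, since
$|V-W|\ge\max\{|V|,|W|\}$ for $V\in K$ and $W\in-K$. Extend $U$ oddly in $x_n$.
By the reflection principle for the heat equation and interior regularity, $U$
becomes a bounded classical solution of \eqref{eq} in $\R^n\times\R$. For each
$x$, the curve $U(x,\cdot)$ stays in $K$ or in $-K$, so the identity
$\partial_tF(U)=f(U)\cdot U_t$ persists.

Section~\ref{sec-proof} now applies unchanged, except for the final
contradiction in Lemma~\ref{lem-diss}, where the limit $V$ takes values in
$K\cup(-K)$. Since $|U|$, $|\nabla U|$ and $|U_t|$ are even in $x_n$, we may
choose $X_k=(x_k,t_k)$ with $a_k:=(x_k)_n/r_k\ge0$. Passing to a subsequence,
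we may assume $a_k\to a\in[0,\infty]$. The function $V_k$ is odd with respect
to the hyperplane $\{y_n=-a_k\}$ and takes values in $K$ above it.

If $a=\infty$, then $V$ takes values in $K$, contrary to \eqref{ell}. If
$a<\infty$, then $V$ is nonzero, odd with respect to $\{y_n=-a\}$, and
$K$-valued above this hyperplane. After a translation, it restricts to a
nonzero steady state of $f_{\lambda_*}$ in $\R^n_+$. This is excluded by
hypothesis if $\lambda_*=0$, and by hypothesis and scaling if $\lambda_*>0$.

So Lemma~\ref{lem-diss} holds, and Steps~3 and~4 give $U_t\equiv0$. The
original $U$ is then a steady state of $f$ in $\R^n_+$, hence zero.
\qed

\end{document}
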